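# Agreement in Interpretation: A Proof by a Single Bet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilotta, Braghieri, Raymond, and Whitmeyer (2026) rank pairs of subjective models by the signal-contingent plans that both models accept. Their main result is that one pair ranks above another exactly when its members are mixtures of the other pair, whatever the full-support prior. I give a self-contained proof that rests on one identity for unit vectors. If a model is not a mixture of two others, adding the unit vectors that point from it toward them yields a bet that both accept and it rejects. The proof uses no duality, separation theorem, minimization, or limit. I also remove duality and separation from the proofs of the speculative-trade and cosine characterizations.

## 1. Introduction

Two people can share their goals and their prior and still read the same evidence differently. Partners who receive one market report, for instance, may disagree about how often such a report precedes a downturn. They can commit to a plan for acting on the report only if each expects it to be worthwhile.

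Bilotta, Braghieri, Raymond, and Whitmeyer (2026), henceforth BBRW, turn this observation into a measure of agreement. A pair of models ranks above a benchmark pair if it accepts every plan that the benchmark pair accepts. Their main result, Proposition 1 of their paper, says that this happens precisely when both models lie on the segment joining the benchmark models.

One direction is immediate, since an average of two nonnegative valuations is nonnegative. The converse requires, for each model off the segment, a plan that it rejects and both benchmark models accept. BBRW obtain the converse by recalling the formula for the dual of an intersection of two half-spaces. That formula is a case of Farkas' lemma, and it contains the whole difficulty.

In this paper, I write the plan down. Stand at the model being tested, take the unit vectors pointing toward the two benchmark models, and add them. The sum is the diagonal of a rhombus, so it makes an acute angle with both sides. Both benchmark models therefore value it more highly than the tested model does. Charging the lower of their two valuations gives the required plan. The prior only rescales the stakes, so the same step proves prior independence.

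### 1.1. Related Work

The characterization belongs to the family of results, beginning with Harsanyi (1955), in which respect for unanimity forces linear aggregation. Mongin (1995) and De Meyer and Mongin (1995) give versions that cover beliefs. Hamze Bajgiran and Owhadi (2021) use Farkas' lemma for a similar two-vector step. Nascimento (2022) connects linear pooling with de Finetti's coherence theorem. The device of subtracting a price from a bet, which I use below, is standard in that tradition.

A second literature seeks elementary proofs of the underlying linear facts. Dax (1997) proves Farkas' lemma by an active-set method. Kager (2022) proves that finitely generated cones are closed and then takes a nearest point. Peitler and Schlag (2026) prove Harsanyi's theorem by eliminating linearly dependent alternatives. These arguments allow any number of vectors, whereas mine exploits the fact that BBRW's theorem concerns two.

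The closest antecedent of the construction is in multi-objective optimization. Katrutsa, Merkulov, Tursynbek, and Oseledets (2020, Section 2.1) note that the sum of two normalized gradients, when nonzero, gives a common descent direction. Lemma 1 below is the same geometric observation, and it is an explicit form of the two-vector case of Gordan's (1873) alternative. I claim neither that observation nor the propositions as new. The contribution is the proof obtained by centering the bisector at the tested model, in the space of likelihoods.

**Roadmap.** Section 2 sets out the model and the bisector lemma. Section 3 states the characterization. Sections 4 and 5 treat speculative trade and cosine similarity. Section 6 compares proofs, and Section 7 concludes. The complete proof of the main result occupies Appendices A.1 and A.2.

## 2. Model

### 2.1. Framework

The setting is that of BBRW. The set of states $\Omega$ and the set of signals $S$ are finite and nonempty. A *model* is a map $m\colon\Omega\to\Delta(S)$, and $\mathcal M$ is the set of models. Together with a prior $p\in\Delta(\Omega)$, a model determines the *belief vector*
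$$
p_m(\omega,s)=p(\omega)\,m(s\mid\omega),
$$
whose entries sum to one.

A plan is described by its *surplus vector* $x\in\mathbb R^{\Omega\times S}$, which lists its payoff at each state and signal net of a reservation payoff $\bar u$. Every vector arises in this way: after signal $s$, take an action that pays $\bar u+x(\omega,s)$ in state $\omega$. Model $m$ *accepts* $x$ if $p_m\cdot x\ge0$. The plans accepted by both $m$ and $m'$ form the cone
$$
C(p_m,p_{m'})=\{x\in\mathbb R^{\Omega\times S}\colon\ p_m\cdot x\ge0,\ p_{m'}\cdot x\ge0\}.
$$

### 2.2. A Geometric Interpretation

**Models as vectors.** Regard a model itself as the vector in $\mathbb R^{\Omega\times S}$ with entries $m(s\mid\omega)$. Dot products and norms are Euclidean, and $[\hat m,\hat m']$ denotes the set of convex combinations of $\hat m$ and $\hat m'$. None of these objects involves a prior.

**Bisectors as bets.** If $m$ lies off this segment, the directions from $m$ to the two endpoints are not opposite. The angle between them thus has a bisector.

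**Lemma 1.** *Suppose that $m\notin[\hat m,\hat m']$, and let*
$$
z=\frac{\hat m-m}{\|\hat m-m\|}+\frac{\hat m'-m}{\|\hat m'-m\|}.
$$
*Then $\hat m\cdot z>m\cdot z$ and $\hat m'\cdot z>m\cdot z$.*

The lemma allows $\hat m=\hat m'$, and it allows the three models to be collinear. Neither case needs separate treatment.

## 3. Measuring Disagreement

**Definition 1** (Inclusion preorders, BBRW). Write $(m,m')\succeq^I_p(\hat m,\hat m')$ when $C(p_{\hat m},p_{\hat m'})\subseteq C(p_m,p_{m'})$. Write $(m,m')\succeq^I(\hat m,\hat m')$ when this inclusion holds at every full-support prior.

The following is BBRW's main result in full.

**Proposition 1.** *Let $m,m',\hat m,\hat m'\in\mathcal M$. At each full-support prior $p$, the comparison $(m,m')\succeq^I_p(\hat m,\hat m')$ is equivalent to the existence of $\alpha,\alpha'\in[0,1]$ with*
$$
p_m=\alpha p_{\hat m}+(1-\alpha)p_{\hat m'}
\qquad\text{and}\qquad
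p_{m'}=\alpha' p_{\hat m}+(1-\alpha')p_{\hat m'}.
\tag{1}
$$
*In addition, these three statements are equivalent:*

*(i) $(m,m')\succeq^I_p(\hat m,\hat m')$ at some full-support prior $p$.*

*(ii) $(m,m')\succeq^I(\hat m,\hat m')$.*

*(iii) Both $m$ and $m'$ belong to $[\hat m,\hat m']$.*

The proof shows how to refute the comparison when (iii) fails. If $m$ is off the segment, take $z$ from Lemma 1 and offer the bet
$$
x(\omega,s)=\frac{z(\omega,s)}{p(\omega)}-\min\{\hat m\cdot z,\ \hat m'\cdot z\}.
$$
Dividing by $p(\omega)$ cancels the prior. The constant is the highest price that both benchmark models will pay, and it is more than $m$ will pay.

**Example 1.** Consider three of BBRW's binary experiments, with states indexing rows and signals indexing columns:
$$
A=\begin{pmatrix}0.7&0.3\\0.4&0.6\end{pmatrix},\qquad
A'=\begin{pmatrix}0.5&0.5\\0.5&0.5\end{pmatrix},\qquad
E=\begin{pmatrix}0.7&0.3\\0.5&0.5\end{pmatrix}.
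$$
Testing $E$ against the benchmark $(A,A')$ gives
$$
z=\frac1{\sqrt2}\begin{pmatrix}0&0\\-1&1\end{pmatrix}+\frac1{\sqrt2}\begin{pmatrix}-1&1\\0&0\end{pmatrix}.
$$
At the uniform prior, $x$ is a positive multiple of the bet that loses $9$ after the first signal and wins $11$ after the second. That bet is worth $0$ under $A$, $1$ under $A'$, and $-1$ under $E$. Hence no pair containing $E$ ranks above $(A,A')$.

## 4. Application: Speculative Trade

Let $\mathcal T_p(x;m,m')$ be the closed interval with endpoints $p_m\cdot x$ and $p_{m'}\cdot x$. It consists of the prices at which the two agents will take opposite sides of $x$. BBRW's Proposition 2 says that agreement shrinks these intervals.

**Proposition 2.** *At a full-support prior $p$, the comparison $(m,m')\succeq^I_p(\hat m,\hat m')$ holds if and only if $\mathcal T_p(x;m,m')\subseteq\mathcal T_p(x;\hat m,\hat m')$ for every $x$.*

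The original proof of the "if" direction invokes the strict separating hyperplane theorem. It is enough to notice that a pair accepts $x$ exactly when its interval lies in $[0,\infty)$.

## 5. Completing the Inclusion Preorder

The rhombus also gives BBRW's Proposition 5, whose original proof again passes through dual cones. Fix a full-support prior. Consider pairs of belief vectors $P$ and $\hat P$, with cones $C(P)$ and $C(\hat P)$.

**Definition 2** (BBRW). A complete preorder $\succeq$ on such pairs is a *rotation-invariant strict completion* if, for all $P,\hat P$ and every orthogonal map $Q$:

(a) $C(\hat P)\subseteq C(P)$ implies $P\succeq\hat P$;

(b) $Q[C(\hat P)]=C(P)$ implies $P\sim\hat P$;

(c) $Q[C(\hat P)]\subsetneq C(P)$ implies $P\succ\hat P$.

**Proposition 3.** *Exactly one rotation-invariant strict completion exists. It ranks pairs by their cosine similarity, $p_m\cdot p_{m'}/(\|p_m\|\,\|p_{m'}\|)$.*

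The normalized belief vectors span a rhombus, whose diagonals are perpendicular. Taking the diagonals as coordinate axes places every cone in a single nested family.

## 6. Discussion

### 6.1. Comparison with Other Proofs

I know of three other routes to the hard direction of Proposition 1.

**Duality.** BBRW use the identity $C(a,b)^*=\operatorname{cone}(a,b)$. Once the weights are normalized, its nontrivial inclusion is the statement to be proved. A self-contained version of their argument must therefore add a proof of this case of Farkas' lemma.

**Nearest points.** The standard proof of separation can be specialized to a segment, and this is the shortest alternative I know. One shows that the segment has a point nearest to $m$, perturbs that point to derive a first-order inequality, and uses the residual as the bet. Computing the nearest point explicitly avoids the existence and limit arguments, but splits into an interior case and endpoint cases. Lemma 1 replaces these steps with the expansion of $\|e+e'\|^2$ for two unit vectors.

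**Linear algebra.** One can first place $p_m$ in the span of the benchmark beliefs, using plans to which both are indifferent. One then constructs further plans to sign the coefficients, and treats identical benchmark models separately. The bisector settles span and signs together, with one plan.

### 6.2. More Than Two Agents

The shortcut is specific to pairs. The unit vectors $e_1=(1,0)$ and $e_2=e_3=(-4/5,3/5)$ do not have the origin in their convex hull, yet $e_1\cdot(e_1+e_2+e_3)=-3/5$. Adding unit vectors thus proves all of BBRW's characterization, but it does not prove the general Farkas lemma.

## 7. Conclusion

Whenever a model is not a mixture of two others, an explicit bet reveals this. Its direction is the sum of two unit vectors and does not depend on the prior. That one bet yields both the convex-hull characterization of the inclusion preorder and its prior independence.

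## Appendix A. Proofs

### A.1. Proof of Lemma 1

Write $\hat m=m+re$ and $\hat m'=m+r'e'$, with $r,r'>0$ and $\|e\|=\|e'\|=1$. Then $z=e+e'$ is nonzero, since otherwise $m=(r'\hat m+r\hat m')/(r+r')$ would lie on the segment. Hence
$$
e\cdot z=e'\cdot z=1+e\cdot e'=\tfrac12\|z\|^2>0.
$$
Multiplying by $r$ and by $r'$ gives the two inequalities. ∎

### A.2. Proof of Proposition 1

Fix any full-support prior $p$. Statement (iii) implies (1), on multiplying each entry by $p(\omega)$. In turn, (1) implies $(m,m')\succeq^I_p(\hat m,\hat m')$, because a convex combination of nonnegative numbers is nonnegative.

Now suppose that (iii) fails, say $m\notin[\hat m,\hat m']$. Take $z$ from Lemma 1, and set $t=\min\{\hat m\cdot z,\hat m'\cdot z\}$ and $x(\omega,s)=z(\omega,s)/p(\omega)-t$. For every model $\ell$, the entries of $p_\ell$ sum to one, so
$$
p_\ell\cdot x=\ell\cdot z-t.
$$
This is nonnegative for $\ell=\hat m$ and $\ell=\hat m'$ by the choice of $t$, and negative for $\ell=m$ by Lemma 1. Thus $(m,m')\not\succeq^I_p(\hat m,\hat m')$.

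The comparison at $p$, condition (1), and statement (iii) are therefore equivalent. Since $p$ was arbitrary and (iii) does not involve it, (i), (ii), and (iii) are equivalent as well. ∎

### A.3. Proof of Proposition 2

If the comparison holds, then (1) places $p_m\cdot x$ and $p_{m'}\cdot x$ in $\mathcal T_p(x;\hat m,\hat m')$, so the intervals are nested. Conversely, suppose they are nested and take $x\in C(p_{\hat m},p_{\hat m'})$. Then
$$
\mathcal T_p(x;m,m')\subseteq\mathcal T_p(x;\hat m,\hat m')\subseteq[0,\infty),
$$
so $x\in C(p_m,p_{m'})$. ∎

### A.4. Proof of Proposition 3

If $|\Omega||S|=1$, there is only one pair, so assume $|\Omega||S|\ge2$. Given a pair, rescale its members to unit vectors $a$ and $b$. Its cosine is $c=a\cdot b\in[0,1]$, and its cone is defined by
$$
(a+b)\cdot x\ge|(a-b)\cdot x|.
$$
The vector $a+b$ is nonzero and orthogonal to $a-b$. The cone is therefore an orthogonal image of
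$$
W_c=\bigl\{x\colon\ \sqrt{1+c}\;x_1\ge\sqrt{1-c}\;|x_2|\bigr\}.
$$
If $\hat c<c$, then $W_{\hat c}\subset W_c$, and the difference has nonempty interior. So (b) forces indifference between pairs with equal cosines, and (c) forces strict preference for the larger cosine. This proves uniqueness.

For existence, let $v(P)$ be the volume of the part of $C(P)$ inside the unit ball, in the spirit of BBRW's uniform-sphere interpretation. By the previous paragraph, $v$ is a strictly increasing function of the cosine. Volume is monotone and orthogonally invariant, which gives (a) and (b). Finally, each $W_c$ is the closure of its interior. Hence, if $Q[C(\hat P)]\subsetneq C(P)$, the set $\operatorname{int}C(P)\setminus Q[C(\hat P)]$ is nonempty and open. It is also invariant under positive scaling, so it meets the unit ball in positive volume. Thus $v(P)>v(\hat P)$, which gives (c). ∎
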